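\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pt}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

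\begin{document}

\title[Curvature of higher direct images for proper maps]{Curvature of higher direct images of twisted holomorphic forms for arbitrary proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher direct images, curvature formula, hermitian metrics, jumping loci, singular fibers}
\subjclass[2020]{32L10, 32G05, 14D06}

\begin{abstract}
Choi and Schumacher computed the curvature of $R^qf_*\Omega^p_{\cX/S}(\cE)$ for smooth K\"ahler families whose fiber cohomology forms a vector bundle. We treat arbitrary proper surjective holomorphic maps of manifolds and arbitrary hermitian metrics. We extend the formula to non-K\"ahler families. Along the jumping locus each of its terms is locally integrable, and the $L^2$ metric becomes smooth after a modification of the base. Along the discriminant we determine the growth of the metric up to logarithmic factors, for all $p,q$ and without positivity of $\cE$. As a result, the trace of the curvature formula holds on the whole base as an identity of currents, with a principal value and a rational divisor.
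\end{abstract}

\maketitle

\section{Introduction}

The twisted Hodge sheaves $R^qf_*\Omega^p_{\cX/S}(\cE)$ of a holomorphic family $f:\cX\to S$ carry $L^2$ metrics, whose curvature measures the variation of the fibers and of the hermitian bundle $\cE$. The general computations of this curvature rest on three assumptions: the fiber metrics come from a closed form on $\cX$, the dimension of the fiber cohomology is constant, and $f$ is a submersion. Over a compact base the last two usually fail.

For trivial $\cE$ the curvature formula is due to Griffiths \cite{Gri70}. The case $p=n$, where $n$ is the fiber dimension, was treated by Berndtsson \cite{Ber09,Ber11}, Mourougane and Takayama \cite{MT08}, and Liu and Yang \cite{LY14}. For $p+q=n$ and line bundles of definite curvature on the fibers we refer to Siu \cite{Siu86}, Schumacher \cite{Sch12}, Naumann \cite{Nau21}, and Berndtsson, P\u aun and Wang \cite{BPW22}. Wang \cite{Wan16} gave a formula in all bidegrees in terms of Lie derivatives. The main theorem of Choi and Schumacher \cite{CS24} expresses the curvature, for all $p$, $q$ and $\cE$, through harmonic forms, Kodaira-Spencer forms and the Green operator. For $(p,q)=(n,0)$, Varolin \cite{Var22} allows arbitrary lifts of tangent vectors, and he defines a curvature for the field of fiber cohomologies when their dimension jumps.

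Near singular fibers, the growth of the metric is known for trivial $\cE$ from Hodge theory \cite{Schm73,Ste76,EFM21}. For $p=n$ and semi-positive $\cE$ the metric extends with semi-positive curvature; see \cite{MT09}, and \cite{QZZ26,Wat26} for singular metrics on line bundles. For projective families over a curve, $p=n$ and Nakano semi-positive $\cE$, Yoshikawa \cite{Yos26} obtained an asymptotic expansion. Kernels of Kodaira-Spencer maps for semi-negative line bundles are studied in \cite{BPW22}. These results depend on a K\"ahler metric and on a sign of the curvature of $\cE$.

In this paper we drop the three assumptions in turn, and we impose no condition on $\cE$. Main Theorem~\ref{T1} is the curvature formula for hermitian families; it contains that of \cite{CS24}. Main Theorem~\ref{T2} resolves the singularities of the metric along the jumping locus. Main Theorem~\ref{T3} gives norm estimates of Schmid's type at arbitrary singular fibers and computes the curvature current of the determinant. Its main ingredient is Proposition~\ref{P:stab}: adding $\ii\pt\dbar\varphi$ to a hermitian metric changes the norms of cohomology classes by a factor controlled by the oscillation of $\varphi$, with no upper bound on $\ii\pt\dbar\varphi$.

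One question remains open. Near singular fibers the separate terms of the formula need not be integrable (Section~\ref{SS:node}). We prove that the trace of their sum has a principal value there, but we do not prove that it is absolutely integrable.

The results are stated in Section~\ref{S:state}. After the preliminaries in Section~\ref{S:pre}, they are proved in Sections~\ref{S:curv} to~\ref{S:sing}. Section~\ref{S:ex} contains special cases and examples.

\section{Notation and statement of the results}\label{S:state}

Throughout, $f:\cX\to S$ is a proper surjective holomorphic map of connected complex manifolds, $m=\dim S$ and $n=\dim\cX-m$. We fix a hermitian holomorphic vector bundle $(\cE,h)$ on $\cX$, with curvature form $\Theta$, and a hermitian metric $\omega_\cX$. Its restriction to the smooth fibers $\cX_s$ is denoted by $\omega$. For a submersion, every smooth family of hermitian metrics on the fibers arises in this way. We set
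\[
\cH=R^qf_*\Omega^p_{\cX/S}(\cE),\qquad \cH'=\cH/\text{torsion},\qquad 0\le p,q\le n .
\]
On a smooth fiber, $\pt+\dbar$ is the Chern connection of $\cE$, and $H$ and $G$ are the harmonic projection and the Green operator of the $\dbar$-Laplacian. The $L^2$ norm of a class in $H^{p,q}(\cX_s,\cE_s)$ is the smallest norm of a representative, which is attained by the harmonic one. A form also stands for the wedge product with it, a star denotes the formal adjoint, $\Lambda=\omega^*$, and brackets are graded commutators.

Suppose first that $f$ is a submersion. The \emph{jumping locus} $Z\subset S$ is the analytic set where $\dim H^{p,q}(\cX_s,\cE_s)$ exceeds its minimum. Let $\pt_s$ be a holomorphic coordinate vector field on $S$, and let $v=\pt_s+a^\alpha\pt_\alpha$ be \emph{any} smooth lift of type $(1,0)$. On the fibers we have the Kodaira-Spencer forms
\[
A=\dbar v|_{\cX_s}=A^\alpha_{\ol\beta}\,\pt_\alpha\otimes dz^{\ol\beta},\qquad \eta=-(\iota_v\Theta)|_{\cX_s},
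\]
where $\iota$ denotes contraction. We put $A\cup\psi=A^\alpha_{\ol\beta}\,dz^{\ol\beta}\wedge\iota_{\pt_\alpha}\psi$, and $\ol A\cup$ is the conjugate operator. The tensor $A^t$ is the one whose matrix in a unitary frame is the transpose of that of $A$. Thus the adjoint of $A\cup$ is $\ol{A^t}\cup$. Finally, $L_v$ is the Lie derivative on relative $\cE$-valued forms, $L'_v$ is its type-preserving part, and
\[
b=L_v'\omega .
\]

\begin{maintheorem}\label{T1}
Let $f$ be a submersion. On $S\setminus Z$ the curvature of $\cH$, evaluated on a harmonic form $\psi$, is
\begin{equation}\label{E:main}
\begin{aligned}
R(\pt_s,\pt_{\ol s},\psi,\ol\psi)={}&\inner{L_{[v,\ol v]}\psi,\psi}+\inner{\Theta(v,\ol v)\psi,\psi}-\inner{Gw_s,w_s}+\inner{Gw_{\ol s},w_{\ol s}}\\
&+\inner{A\cup\psi,A^t\cup\psi}-\inner{\ol A\cup\psi,\ol{A^t}\cup\psi}\\
&+\norm{b\wedge\psi}^2-\norm{b^*\psi}^2+\inner{[L'_{\ol v}b,\Lambda]\psi,\psi},
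\end{aligned}
\end{equation}
where
\begin{align*}
w_s&=A\cup\pt\psi-\pt(A\cup\psi)+\eta\wedge\psi+\dbar[\Lambda,b]\psi,\\
w_{\ol s}&=\pt^*(\ol{A^t}\cup\psi)-\ol{A^t}\cup\pt^*\psi+\eta^*\psi-\dbar^*[\Lambda,\ol b]\psi .
\end{align*}
\end{maintheorem}

Polarization gives the whole tensor. If $\omega$ is induced by a closed $(1,1)$-form and $v$ is the horizontal lift, then $b=0$ and $A^t=A$. In that case \eqref{E:main} is \cite[Main Theorem~1]{CS24}, up to the sign conventions for the cup products.

To describe the behavior along $Z$, we construct nonzero coherent ideals $\cI_j\subset\cO_S$ which do not depend on the metrics. The zero set of $\cI_{q-1}\cI_q$ is $Z$.

\begin{maintheorem}\label{T2}
Let $f$ be a submersion.
\begin{enumerate}
\item[(i)] Let $\mu:\widehat S\to S$ be a proper modification with $\widehat S$ smooth, on which $\cI_{q-1}\cI_q$ becomes invertible. Then $\mu^*(\cH|_{S\setminus Z})$ extends to a holomorphic vector bundle on $\widehat S$, independent of $\omega$ and $h$, on which the $L^2$ metric is smooth and positive definite. Outside an analytic subset of $S$ of codimension at least two, $\cH'$ itself is a smooth hermitian vector bundle.
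\item[(ii)] Near any point of $S$ there are generators $a_{jk}$ of $\cI_j$ and a constant $C$ such that, with $\phi_j=\log\sum_k|a_{jk}|^2$,
\[
\inner{Gw_s,w_s}\le C(1+\pt_s\pt_{\ol s}\phi_q)\norm\psi^2,\qquad
\inner{Gw_{\ol s},w_{\ol s}}\le C(1+\pt_s\pt_{\ol s}\phi_{q-1})\norm\psi^2
\]
off $Z$. The other terms of \eqref{E:main} are $O(\norm\psi^2)$. In particular the norm of each term, as a form in $\psi$, is locally integrable on $S$.
\item[(iii)] All Chern forms of $\cH|_{S\setminus Z}$ are locally integrable on $S$. They define closed currents, whose Bott-Chern classes do not depend on $\omega$ and $h$.
\end{enumerate}
\end{maintheorem}

The modification is needed even when $\cH$ is locally free, and $L^1$ cannot be replaced by a fixed $L^{1+\varepsilon}$ (Section~\ref{SS:free}).

Now let $f$ be arbitrary. By Grauert's theorems there is a nowhere dense analytic set $\Sigma\subset S$ outside of which $f$ is a submersion and $\dim H^{p,q}(\cX_s,\cE_s)$ is a constant $r$. For a smooth form $T$ on $S\setminus\Sigma$ we define locally
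\[
\mathrm{p.v.}\,T=\lim_{\varepsilon\to0}\vartheta(\varepsilon\log|\zeta|)\,T
\]
as a current. Here $\zeta\not\equiv0$ is holomorphic and vanishes on $\Sigma$, and $\vartheta$ is smooth, supported in $[-2,2]$, and equal to $1$ on $[-1,1]$. A property holds at a \emph{general point} of a hypersurface if it holds outside a closed subset of measure zero in it. For $m=1$ this excludes nothing. We set
\[
\nu(p,q)=\min(p,n-q)+\min(p,q)\le n .
\]

\begin{maintheorem}\label{T3}
Let $f$ be any proper surjective holomorphic map as above.
\begin{enumerate}
\item[(i)] Let $D\subset S$ be an irreducible hypersurface, $t$ a local equation at a general point of $D$, and $y=-\log|t|$. Near this point there are rational numbers $\lambda_1,\dots,\lambda_r\in[0,1)$ and a frame $u_1,\dots,u_r$ of $\cH$ off $D$, meromorphic along $D$, such that
\begin{equation}\label{E:norm}
C^{-1}y^{-\nu(n-p,n-q)}\le\frac{\norm{\sum c_ju_j}^2}{\sum|c_j|^2|t|^{2\lambda_j}}\le C\,y^{\nu(p,q)}\qquad\text{for all }c\in\C^r\setminus\{0\}.
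\end{equation}
The $\lambda_j$ and $u_j$ do not depend on the metrics. If $f^{-1}(D)$ has simple normal crossing support, the function $\nu(p,q)$ can be replaced by $\min(p,n-q)$, and both exponents are then optimal.
\item[(ii)] The $L^2$ metric on $\det\cH'=(\bigwedge^r\cH)^{**}$ has locally integrable weights. Its first Chern current on $S$ is
\begin{equation}\label{E:current}
c_1(\det\cH',L^2)=\mathrm{p.v.}\Big(\frac{\ii}{2\pi}\tr R\Big)-\sum_D a_D[D],
\end{equation}
where $R$ is given by \eqref{E:main}. The principal value exists and is independent of $\zeta$ and $\vartheta$. The sum runs over the codimension one components of the set of critical values of $f$. The $a_D$ are non-negative rational numbers independent of the metrics.
\end{enumerate}
\end{maintheorem}

The $\lambda_j$ and $a_D$ are computed from a resolution in Section~\ref{SS:frame}. Over a compact curve, \eqref{E:current} says that the principal value integral of $\frac{\ii}{2\pi}\tr R$ is the rational number $\deg\cH'+\sum a_D$. For $p=n$ the bounds in \eqref{E:norm} are $C^{-1}$ and $Cy^n$. In the projective Nakano semi-positive case over a curve, these two bounds also follow from the finer expansion of \cite{Yos26}.

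\section{Preliminaries}\label{S:pre}

In Sections~\ref{S:pre} to~\ref{S:jump} the map $f$ is a submersion.

\subsection{Lie derivatives of relative forms}
Let $d_\cE$ be the Chern connection on the total space and $L_v=[d_\cE,\iota_v]$. Relative forms are forms modulo the ideal generated by the $ds^i$ and $d\ol{s^i}$. This ideal is preserved by $d_\cE$, $L_v$ and $L_{\ol v}$. The following identities are familiar for horizontal lifts \cite{Sch12,Wan16,CS24}. They involve no metric on the fibers.

\begin{lemma}\label{L:Lie}
On relative forms, $L_v=L'_v+A\cup$ and $L_{\ol v}=L'_{\ol v}+\ol A\cup$. Moreover:
\begin{enumerate}
\item[(a)] $[\dbar,L'_v]=[A\cup,\pt]+\eta$ and $[\dbar,L'_{\ol v}]=0$.
\item[(b)] $[L'_v,L'_{\ol v}]=L'_{[v,\ol v]}+\Theta(v,\ol v)+[\ol A\cup,A\cup]$.
\item[(c)] If $\Phi$ is a $\dbar$-closed $(0,q)$-form on $\cX$ with values in $\Omega^p_{\cX/S}(\cE)$, then $L'_{\ol v}\Phi$ is $\dbar$-exact on each fiber.
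\end{enumerate}
\end{lemma}

\begin{proof}
The operator $L_v$ is a derivation with $L_vdz^\alpha=da^\alpha$ and $L_vdz^{\ol\beta}=0$. This gives the decompositions. From $d_\cE^2=\Theta$ we get $[d_\cE,L_v]=-\iota_v\Theta$ and $[d_\cE,L_{\ol v}]=-\iota_{\ol v}\Theta$. The components of type $(0,1)$ are (a). Since $[L_v,\iota_{\ol v}]=\iota_{[v,\ol v]}$, we have
\[
[L_v,L_{\ol v}]=[[L_v,d_\cE],\iota_{\ol v}]+[d_\cE,\iota_{[v,\ol v]}]=\Theta(v,\ol v)+L_{[v,\ol v]},
\]
whose type-preserving part is (b). For (c), lift $\Phi$ to an $\cE$-valued $(p,q)$-form $\widetilde\Phi$ on $\cX$. Then $\dbar\widetilde\Phi$ lies in the ideal generated by the $ds^i$, and so does $\iota_{\ol v}\dbar\widetilde\Phi$. Hence $L'_{\ol v}\Phi=\dbar\iota_{\ol v}\widetilde\Phi$ on the fibers.
\end{proof}

\subsection{Fiber integrals}
\begin{lemma}\label{L:var}
The derivative of the density $(\chi,\psi)\,\omega^n/n!$ with respect to $\omega$, in the direction of a $(1,1)$-form $\beta$, is $([\Lambda,\beta]\chi,\psi)\,\omega^n/n!$. For relative $(p,q)$-forms $\chi,\psi$ we have
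\[
\pt_s\inner{\chi,\psi}=\inner{(L'_v+[\Lambda,b])\chi,\psi}+\inner{\chi,L'_{\ol v}\psi}.
\]
\end{lemma}

\begin{proof}
By linearity we may take $\beta$ real, and diagonal with eigenvalues $\beta_j$ in a unitary frame. The logarithmic derivative of the density of $dz^I\wedge d\ol z^J$ is then $\sum_j\beta_j-\sum_I\beta_j-\sum_J\beta_j$. This is the eigenvalue of $[\Lambda,\beta]$ on that form \cite[VI.5.8]{Dem}.

The derivative $\pt_s$ of a fiber integral is the integral of $L_v$ of the integrand, and $L_v=L'_v$ in bidegree $(n,n)$. The derivation $L'_v$ extends to relative tensors, commutes with contractions, annihilates $h$, and is conjugate to $L'_{\ol v}$. The Leibniz rule, applied to the arguments $\chi$, $\ol\psi$ and $\omega$ of the density, gives the formula.
\end{proof}

\subsection{Higher direct images and small eigenvalues}
We identify Grauert's finite complex with the complex of small eigenforms that is used for Quillen metrics \cite{BGS88}.

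\begin{proposition}\label{P:model}
On a neighborhood $U$ of any $s_0\in S$ there is a bounded complex $(V^\bullet\otimes\cO_U,M)$, with $\dim V^j<\infty$, which represents $Rf_*\Omega^p_{\cX/S}(\cE)$ and has the following property. For some $\varepsilon>0$, let $P_s$ be the spectral projection of the Laplacian on $\cE_s$-valued $(p,\bullet)$-forms for the interval $[0,\varepsilon)$. Then there are isomorphisms of complexes
\[
J_s:(V^\bullet,M(s))\longrightarrow(\im P_s,\dbar),
\]
smooth in $s$, which induce the restriction maps from the direct images to the cohomology of the fibers.
\end{proposition}

\begin{proof}
Put $\cF=\Omega^p_{\cX/S}(\cE)$, and let $C^\bullet$ be the direct image of its Dolbeault complex on $\cX$. The cohomology of $C^\bullet$ is coherent by Grauert's theorem. Over the regular local ring $\cO_{S,s_0}$, the stalk therefore has a finite minimal free resolution $i:V^\bullet\otimes\cO\to C^\bullet$. Minimality means that $M(s_0)=0$. By coherence, $i$ extends to a quasi-isomorphism near $s_0$.

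Restricting forms to the fibers gives chain maps $i_s$ from $(V^\bullet,M(s))$ to the Dolbeault complex of $\cF|_{\cX_s}$, which are smooth in $s$. The map $i_{s_0}$ is a quasi-isomorphism. To see this, tensor $i$ with the Koszul complex of coordinates centered at $s_0$. That complex resolves $\C(s_0)$, and its pull-back resolves $\cO_{\cX_{s_0}}$.

Choose $\varepsilon$ below the positive spectrum at $s_0$. Near $s_0$ the projections $P_s$ are smooth and of constant rank \cite{KS60}. They commute with $\dbar$ and induce the identity on cohomology. Set $J_s=P_si_s$. At $s_0$ this is a quasi-isomorphism between complexes with zero differentials, hence an isomorphism. It remains one for nearby $s$.
\end{proof}

In particular
\begin{equation}\label{E:dim}
\dim H^{p,q}(\cX_s,\cE_s)=\dim V^q-\rk M^q(s)-\rk M^{q-1}(s).
\end{equation}
Off $Z$ both ranks are maximal. There $\cH$ is a vector bundle with fibers $H^{p,q}(\cX_s,\cE_s)$, and the projection $H$ is smooth in bidegree $(p,q)$.

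\section{Computation of the curvature}\label{S:curv}

We project a metric connection on all relative forms to the harmonic ones. This idea appears in \cite{BGS88}, and for non-K\"ahler fibrations in \cite{Bis13}; see also \cite{Ber09,Wan16,Var22}. Put
\[
B=[\Lambda,b],\qquad\nabla_s=L'_v+B,\qquad\nabla_{\ol s}=L'_{\ol v}.
\]
By Lemma~\ref{L:var}, $\pt_s\inner{\chi,\psi}=\inner{\nabla_s\chi,\psi}+\inner{\chi,\nabla_{\ol s}\psi}$. If $T$ is a family of differential operators on the fibers, differentiation of $\inner{T\chi,\psi}=\inner{\chi,T^*\psi}$ yields
\begin{equation}\label{E:adj}
[\nabla_s,T]^*=[\nabla_{\ol s},T^*].
\end{equation}

\begin{lemma}\label{L:comm}
Let $W=[A\cup,\pt]+\eta+[\dbar,B]$. Then
\begin{gather}
[\dbar,\nabla_s]=W,\qquad[\dbar,\nabla_{\ol s}]=0,\qquad[\dbar^*,\nabla_{\ol s}]=W^*,\qquad[\dbar^*,\nabla_s]=0,\label{E:W}\\
[\nabla_s,\nabla_{\ol s}]=L'_{[v,\ol v]}+\Theta(v,\ol v)+[\ol A\cup,A\cup]+[b^*,b]+[L'_{\ol v}b,\Lambda].\label{E:ambient}
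\end{gather}
\end{lemma}

\begin{proof}
The first two identities in \eqref{E:W} come from Lemma~\ref{L:Lie}(a), and the other two follow by \eqref{E:adj}. Since $[\Lambda,\omega]=n-k$ on $k$-forms, we have $[B,\omega]=[[\Lambda,\omega],b]=-2b$. Hence $[\nabla_s,\omega]=-b$, and \eqref{E:adj} gives $[\nabla_{\ol s},\Lambda]=-b^*$. Consequently
\[
[\nabla_{\ol s},B]=-[b^*,b]+[\Lambda,L'_{\ol v}b].
\]
Subtracting this from Lemma~\ref{L:Lie}(b) gives \eqref{E:ambient}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{T1}]
We work on $S\setminus Z$ and identify $\cH$ with the bundle of harmonic forms. A local holomorphic section has the form $H\Phi$, with $\Phi$ as in Lemma~\ref{L:Lie}(c). Let $\chi$ be a smooth family of harmonic forms. Differentiating $\inner{\Phi-H\Phi,\chi}=0$, we find
\[
\inner{\nabla_{\ol s}(\Phi-H\Phi),\chi}=-\inner{\Phi-H\Phi,\nabla_s\chi}=0,
\]
because $\Phi-H\Phi$ is exact and $\dbar^*\nabla_s\chi=0$. Thus $H\nabla_{\ol s}H\Phi=H\nabla_{\ol s}\Phi=0$. Since $H\nabla$ is compatible with the metric, it is the Chern connection.

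For a smooth family $\psi$ of harmonic forms and $H^\perp=1-H$, we differentiate the identities $\inner{H^\perp\nabla_s\psi,\psi}=\inner{H^\perp\nabla_{\ol s}\psi,\psi}=0$ and obtain
\begin{equation}\label{E:Gauss}
\inner{[H\nabla_s,H\nabla_{\ol s}]\psi,\psi}=\inner{[\nabla_s,\nabla_{\ol s}]\psi,\psi}-\|H^\perp\nabla_s\psi\|^2+\|H^\perp\nabla_{\ol s}\psi\|^2 .
\end{equation}
We have $B^*=[\Lambda,\ol b]$, so $W\psi=w_s$ and $W^*\psi=w_{\ol s}$. By \eqref{E:W},
\[
\dbar\nabla_s\psi=w_s,\qquad\dbar^*\nabla_s\psi=0,\qquad\dbar^*\nabla_{\ol s}\psi=w_{\ol s},\qquad\dbar\nabla_{\ol s}\psi=0.
\]
The Hodge decomposition gives $H^\perp\nabla_s\psi=\dbar^*Gw_s$ and $H^\perp\nabla_{\ol s}\psi=\dbar Gw_{\ol s}$. Hence
\begin{equation}\label{E:Green}
\|H^\perp\nabla_s\psi\|^2=\inner{Gw_s,w_s},\qquad\|H^\perp\nabla_{\ol s}\psi\|^2=\inner{Gw_{\ol s},w_{\ol s}}.
\end{equation}
Inserting \eqref{E:ambient} and \eqref{E:Green} into \eqref{E:Gauss} proves \eqref{E:main}.
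\end{proof}

\section{Curvature along the jumping locus}\label{S:jump}

In Proposition~\ref{P:model}, let $r_j$ be the generic rank of $M^j$. Let $\cI_j$ be generated by the $r_j\times r_j$ minors $a_{jk}$ of $M^j$, with $\cI_j=\cO$ if $r_j=0$. Such ideals are standard in the theory of jumping loci \cite{GL87}. Over a local ring, a finite free complex is the sum of a minimal complex, determined by its quasi-isomorphism class, and of complexes $\cO\xrightarrow{1}\cO$. The latter do not change $\cI_j$. So the $\cI_j$ are defined on all of $S$, and by \eqref{E:dim} the zero set of $\cI_{q-1}\cI_q$ is $Z$.

Where $M^j$ has rank $r_j$, the tensor $\bigwedge^{r_j}M^j$ is the product of Pl\"ucker vectors of the annihilator of $\ker M^j$ and of $\im M^j$. Thus the minors are homogeneous coordinates, under the Pl\"ucker and Segre embeddings, for the map
\[
\gamma_j(s)=(\ker M^j(s),\im M^j(s))
\]
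to a product of Grassmannians. It follows that $\ii\pt\dbar\phi_j$ is the pull-back of the sum of their standard K\"ahler forms, for fixed inner products on the $V^j$. The standard metric at a subspace $N\subset V$ is the Hilbert-Schmidt norm on $\mathrm{Hom}(N,V/N)$. Therefore a smooth section $x$ of $N=\ker M^j$ or of $N=\im M^j$ satisfies
\begin{equation}\label{E:FS}
\dist(\pt_sx,N)^2\le(\pt_s\pt_{\ol s}\phi_j)\,|x|^2 .
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{T2}]
(i) Pull back the $L^2$ product by $J_s$. This is a smooth hermitian metric on the bundle $U\times V^q$. Harmonic forms lie in $\im P_s$, so the induced metric on $\ker M^q(s)/\im M^{q-1}(s)$ is the $L^2$ metric on cohomology.

On $\widehat S$ both $\cI_{q-1}$ and $\cI_q$ are invertible, since their product is. Dividing the minors by a local generator shows that $\gamma_{q-1}$ and $\gamma_q$ extend holomorphically to $\mu^{-1}(U)$. Hence $\im M^{q-1}\subset\ker M^q$ extend to holomorphic subbundles $N_1\subset N_2$ of $\mu^{-1}(U)\times V^q$. The bundle $N_2/N_1$ is defined without reference to the metrics, and it inherits a smooth metric that extends the $L^2$ metric. By Riemann's theorem, its sections are the holomorphic sections of $\mu^*\cH$ off $\mu^{-1}(Z)$ of locally bounded norm. So the local extensions glue.

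The ideal $\cI_{q-1}\cI_q$ is already invertible outside a subset of $S$ of codimension at least two. There the kernel sheaf of $M^q$ is $\cO(N_2)$, and the image sheaf of $M^{q-1}$ has torsion quotient in $\cO(N_1)$. Hence $\cH'=\cO(N_2/N_1)$.

(ii) Shrink $U$. For a smooth section $x$ of $U\times V^q$, the Leibniz rule gives
\begin{equation}\label{E:Leib}
\norm{\nabla_sJx-J\pt_sx}+\norm{\nabla_{\ol s}Jx-J\pt_{\ol s}x}\le C|x|,
\end{equation}
and $|x|$ is comparable to $\norm{Jx}$. The terms of \eqref{E:main} without $G$ define smooth sesquilinear forms on $\im P$, so they are bounded.

Let $\psi=Jx$ be a smooth family of harmonic forms off $Z$. As $\nabla_s\psi$ is orthogonal to the exact forms,
\[
\|H^\perp\nabla_s\psi\|=\dist(\nabla_s\psi,\ker\dbar)\le C\big(|x|+\dist(\pt_sx,\ker M^q)\big).
\]
With \eqref{E:Green} and \eqref{E:FS}, this is the first estimate.

The form $\beta=H^\perp\nabla_{\ol s}\psi$ is exact, and $\norm{(1-P)\beta}\le C|x|$ by \eqref{E:Leib}. At a given point we write $P\beta=Jx'$, and we extend $x'$ to a smooth section of $\im M^{q-1}$. Differentiation of $\inner{\psi,Jx'}=0$ gives, at this point,
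\[
\norm{P\beta}^2=\inner{\nabla_{\ol s}\psi,Jx'}=-\inner{\psi,\nabla_sJx'}\le C\norm\psi\big(|x'|+\dist(\pt_sx',\im M^{q-1})\big).
\]
Since $|x'|\le C\norm{P\beta}$, the second estimate follows from \eqref{E:Green} and \eqref{E:FS}. The $\phi_j$ are plurisubharmonic, so $\pt_s\pt_{\ol s}\phi_j$ has locally finite mass.

(iii) A modification as in (i) exists by Hironaka's theorem. The currents in question are the direct images of smooth Chern forms on $\widehat S$. A change of metrics changes these forms by $\pt\dbar$-exact ones.
\end{proof}

For a related analysis of elliptic complexes depending analytically on one real parameter, see Farber \cite{Far95}.

\section{An auxiliary estimate}

In this section $X$ is a compact complex manifold of dimension $n$, with a hermitian metric $\omega$ and a hermitian holomorphic bundle $E$ of curvature $\Theta$. Set
\[
K(\omega)=\sup_X\big(|\Theta|_\omega+|\pt\omega|_\omega^2+|\pt\dbar\omega|_\omega\big).
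\]
With $\tau=[\Lambda,\pt\omega]$, Demailly's identities \cite[VII, \S1]{Dem} read
\begin{gather*}
[\dbar^*,\omega]=\ii(\pt+\tau),\qquad[\Lambda,\dbar]=-\ii(\pt+\tau)^*,\\
\Box_{\dbar}=[\pt+\tau,(\pt+\tau)^*]+[\ii\Theta,\Lambda]+\big[\Lambda,[\Lambda,\tfrac{\ii}{2}\pt\dbar\omega]\big]-[\pt\omega,(\pt\omega)^*].
\end{gather*}
For a harmonic form $\psi$ they imply
\begin{equation}\label{E:BKN}
\|\dbar^*(\omega\wedge\psi)\|^2+\|\dbar\Lambda\psi\|^2\le C_nK(\omega)\norm\psi^2,
\end{equation}
where $C_n$ denotes constants that depend only on $n$.

\begin{proposition}\label{P:stab}
Let $\varphi$ be a smooth real function with $\omega'=\omega+\ii\pt\dbar\varphi\ge\omega/2$. Then every nonzero class $u\in H^{p,q}(X,E)$ satisfies
\[
\big|\log\norm u_{\omega'}-\log\norm u_\omega\big|\le C_n\sqrt{K(\omega)\,\osc\varphi}.
\]
\end{proposition}

\begin{proof}
We may assume that $0\le\varphi\le a=\osc\varphi$ and $a>0$. As in the method of Donnelly and Fefferman \cite{DF83}, we pass to a metric in which the gradient of $\varphi$ is bounded:
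\[
\omega_1=\omega+\ii\pt\dbar\frac{\varphi^2}{2a}=\Big(1-\frac\varphi a\Big)\omega+\frac\varphi a\,\omega'+\frac{\ii}{a}\,\pt\varphi\wedge\dbar\varphi .
\]
Let $\omega_0$ be either $\omega$ or $\omega'$. It suffices to compare $\omega_0$ with $\omega_1$. We have $\omega_1=\omega_0+\dbar\xi$, where $\xi=-\ii(\varphi/a)\pt\varphi$ in the first case and $\xi=\ii(1-\varphi/a)\pt\varphi$ in the second. For $0<t\le1$ the metrics $\omega_t=(1-t)\omega_0+t\omega_1$ satisfy
\[
\omega_t\ge\omega/2,\qquad d\omega_t=d\omega,\qquad\omega_t\ge\frac ta\,\ii\,\pt\varphi\wedge\dbar\varphi .
\]
Hence $K(\omega_t)\le8K(\omega)$ and $|\xi|_{\omega_t}\le\sqrt{a/t}$.

Let $\psi$ be the $\omega_t$-harmonic representative of $u$, and $N(t)=\norm\psi^2_{\omega_t}$. The form $\psi$ is smooth in $t$, and its $t$-derivative is exact. By Lemma~\ref{L:var}, $N'=\inner{[\Lambda,\dbar\xi]\psi,\psi}$, with all operators taken for $\omega_t$. Now
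\[
\dbar\xi\wedge\psi=\dbar(\xi\wedge\psi),\qquad\dbar\xi\wedge\Lambda\psi=\dbar(\xi\wedge\Lambda\psi)+\xi\wedge\dbar\Lambda\psi .
\]
Since $\dbar^*\psi=0$, integration by parts gives
\[
N'=\inner{\xi\wedge\psi,\dbar^*(\omega_t\wedge\psi)}-\inner{\xi\wedge\dbar\Lambda\psi,\psi}.
\]
By \eqref{E:BKN}, $|N'|\le C_n\sqrt{K(\omega)a/t}\;N$. The claim follows because $t^{-1/2}$ is integrable on $(0,1]$.
\end{proof}

\section{Singular fibers}\label{S:sing}

We now prove Main Theorem~\ref{T3}. The optimality of the exponents is shown in Section~\ref{SS:opt}. We may replace $S$ by relatively compact open subsets.

\subsection{Setup}
Let $D\subset S$ be an irreducible hypersurface. By Hironaka's theorem there is a composition $\pi:\cY\to\cX$ of blow-ups with smooth centers over $D$ such that, for $g=f\circ\pi$, the divisor $g^*D=\sum m_iD_i$ has simple normal crossing support.

We remove from $D$ a nowhere dense analytic subset. Near the remaining points we can then assume that $D$ is smooth, that $\Sigma\subset D$, and that each nonempty intersection of the $D_i$ is submersive over $D$. Take coordinates $(t,s^2,\dots,s^m)$ with $D=\{t=0\}$ and $y=-\log|t|\ge2$. Along $g^{-1}(D)$ there are coordinates $(z_0,\dots,z_n,s^2,\dots,s^m)$ with $|z_j|<1$ and
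\begin{equation}\label{E:local}
t=z_0^{m_0}\cdots z_l^{m_l}.
\end{equation}
As in \cite{Ste76}, let $\Omega^p_{\log}$ be the $p$-th exterior power of $\Omega^1_\cY(\log\sum D_i)/g^*\Omega^1_S(\log D)$. This quotient is locally free, with frame $dz_j/z_j$ for $1\le j\le l$ and $dz_j$ for $l<j\le n$. Taking determinants gives
\begin{equation}\label{E:K}
K_{\cY/S}=\Omega^n_{\log}\Big(\sum(m_i-1)D_i\Big).
\end{equation}

Let $\sigma_k$ be the pull-back to $\cY$ of the canonical section of the $k$-th exceptional divisor. The dual of the line bundle of an exceptional divisor is relatively positive for the corresponding blow-up. So there are hermitian metrics on these bundles and small numbers $\varepsilon_k>0$ such that
\[
\widetilde\omega=\pi^*\omega_\cX+\ii\pt\dbar\rho,\qquad\rho=\sum\varepsilon_k\log|\sigma_k|^2,
\]
extends to a hermitian metric on $\cY$. If $f^{-1}(D)$ has simple normal crossing support, we take $\pi=\mathrm{id}$ and $\widetilde\omega=\omega_\cX$. Off $D$ we identify the fibers of $f$ and $g$.

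\subsection{Upper bounds}
The ratio of $\widetilde\omega$ and $\omega$ on a fiber may grow like a power of $1/|t|$. On cohomology only a power of $y$ is lost.

\begin{lemma}\label{L:compare}
For $s\notin D$ and $u\in H^{p,q}(\cX_s,\cE_s)$ we have $\norm u^2_\omega\le Cy^{\min(p,q)}\norm u^2_{\widetilde\omega}$, with $C$ independent of $s$ and $u$.
\end{lemma}

\begin{proof}
The $\sigma_k$ vanish only where $t=0$, so $|\rho|\le Cy$ by \eqref{E:local}. The function $y$ is constant on $\cX_s$. There $\varphi=\rho/y$ is uniformly bounded, and
\[
\omega'=\omega+\ii\pt\dbar\varphi=(1-1/y)\,\omega+\widetilde\omega/y\ge\omega/2 .
\]
The number $K(\omega)$ is bounded independently of $s$, because $\Theta$, $\pt\omega$ and $\pt\dbar\omega$ are restrictions of smooth forms on $\cX$, and restriction does not increase norms. Proposition~\ref{P:stab} gives $\norm u_\omega\le C\norm u_{\omega'}$.

The eigenvalues $e_j$ of $\omega'$ with respect to $\widetilde\omega$ lie in $[1/y,C]$. In a diagonalizing frame, passing from $\widetilde\omega$ to $\omega'$ multiplies the density of $dz^I\wedge d\ol z^J$ by
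\[
\prod_{j\notin I\cup J}e_j\prod_{j\in I\cap J}e_j^{-1}\le Cy^{\min(p,q)}.
\]
Apply this to the $\widetilde\omega$-harmonic representative of $u$.
\end{proof}

\begin{lemma}\label{L:upper}
Let $\lambda\in\mathbb R$, let $k_i\ge\lambda m_i$ be integers, and put $\cG=\Omega^p_{\log}\otimes\pi^*\cE(-\sum k_iD_i)$. Every local section $u$ of $R^qg_*\cG$ satisfies, locally uniformly,
\[
\norm u^2_{\widetilde\omega}\le C|t|^{2\lambda}y^{\min(p,n-q)},\qquad\norm u^2_\omega\le C|t|^{2\lambda}y^{\nu(p,q)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:compare} it suffices to prove the first bound. Let $\cJ$ be the ideal of the set where at least $n-q+2$ of the $D_i$ meet. The fibers of this set over $D$ have dimension less than $q$. Hence $R^qg_*(\cG/\cJ\cG)=0$, and $u$ comes locally from $R^qg_*(\cJ\cG)$. Using a \v Cech cocycle and a partition of unity, we represent $u$ by a form that is locally a finite sum of holomorphic sections of $\cJ\cG$ times smooth $(0,q)$-forms on $\cY$. We estimate its norm in finitely many charts \eqref{E:local}.

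By symmetry it is enough to treat the part of the fiber where $|z_0|\le|z_j|$ for $1\le j\le l$. There
\[
dz_0=-\sum_{j=1}^l\frac{m_jz_0}{m_0z_j}\,dz_j
\]
has bounded coefficients, so $\widetilde\omega$ is uniformly equivalent to the Euclidean metric in $z_1,\dots,z_n$. The projection to these variables is at most $m_0$-to-one, and $|t|\le|z_j|<1$ for $j\le l$.

The local generator $\prod z_i^{k_i}$ of $\cO(-\sum k_iD_i)$ has modulus at most $|t|^\lambda$. The ideal $\cJ$ is generated by the monomials $\prod_{j\in\{0,\dots,l\}\setminus T}z_j$ with $T\subset\{0,\dots,l\}$ and $|T|\le n-q+1$. As $|z_0|$ is smallest, each of them is dominated by one with $0\in T$. An element of the frame of $\Omega^p_{\log}$ has poles $\prod_{j\in I}z_j^{-1}$, where $I\subset\{1,\dots,l\}$ and $|I|\le p$. So the integrand is bounded by a sum of terms
\[
C|t|^{2\lambda}\prod_{j\in I\cap T}|z_j|^{-2},\qquad|I\cap T|\le\min(p,n-q).
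\]
Each factor $|z_j|^{-2}$ contributes $O(y)$ to the integral.
\end{proof}

\subsection{The adapted frame}\label{SS:frame}
The lower bounds will follow from the upper bounds by duality. Let $\ell$ be a common multiple of the $m_i$. For $\lambda\in\frac1\ell\mathbb Z$ set
\[
\cF_\lambda=\Omega^p_{\log}\otimes\pi^*\cE\Big(-\sum\lceil\lambda m_i\rceil D_i\Big),\qquad\cH_\lambda=R^qg_*\cF_\lambda/\text{torsion}.
\]
The $\cH_\lambda$ are coherent, agree with $\cH$ off $D$, decrease with $\lambda$, and satisfy $\cH_{\lambda+1}=t\,\cH_\lambda$. Pull-back of forms gives an injection $\cH'\to\cH_0$.

The relative duality theorem \cite{RRV71} states that
\[
Rg_*(\cF_\lambda^*\otimes K_{\cY/S})[n]\simeq R\mathcal Hom(Rg_*\cF_\lambda,\cO_S).
\]
It yields a map
\begin{equation}\label{E:dual}
R^{n-q}g_*(\cF_\lambda^*\otimes K_{\cY/S})\longrightarrow\mathcal Hom(\cH_\lambda,\cO_S),
\end{equation}
which off $D$ is the Serre pairing on the fibers. By the spectral sequence for $R\mathcal Hom$, this map is surjective outside the supports of the sheaves $\mathcal Ext^i(R^jg_*\cF_\lambda,\cO_S)$ with $i\ge2$. These supports have codimension at least two.

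We remove a further nowhere dense analytic subset from what is left of $D$. Then \eqref{E:dual} is surjective for all $\lambda$, the sheaf $\cH_0$ is locally free, and all $\cH_\lambda/\cH_{\lambda+1/\ell}$ are locally free over $\cO_D$. The remaining points form a connected open subset of full measure in $D$.

\begin{proof}[Proof of \eqref{E:norm}]
Near such a point, lift bases of $\cH_\lambda/\cH_{\lambda+1/\ell}$ for $0\le\lambda<1$ to sections $u_j$ of $\cH_{\lambda_j}$. By Nakayama's lemma they form a frame of $\cH_0$, and
\begin{equation}\label{E:split}
\cH_\lambda=\bigoplus_jt^{\lceil\lambda-\lambda_j\rceil}\cO_S\,u_j .
\end{equation}
Lemma~\ref{L:upper} gives $\norm{u_j}^2\le C|t|^{2\lambda_j}y^{\nu(p,q)}$, and hence the upper bound.

Let $u_j^*$ be the dual frame, fix $j$, and take $\lambda=\lambda_j-1+1/\ell$. Then $\lceil\lambda-\lambda_j\rceil=0$, so $u_j^*$ is a section of $\mathcal Hom(\cH_\lambda,\cO_S)$ by \eqref{E:split}. Since $m_i$ divides $\ell$, we have
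\[
\lceil\lambda m_i\rceil+m_i-1=\lceil(\lambda_j+1/\ell)m_i\rceil-1=\lfloor\lambda_jm_i\rfloor .
\]
By \eqref{E:K} and \eqref{E:dual}, $u_j^*$ therefore comes from a section of
\[
R^{n-q}g_*\Big(\Omega^{n-p}_{\log}\otimes\pi^*\cE^*\Big(\sum\lfloor\lambda_jm_i\rfloor D_i\Big)\Big).
\]
Lemma~\ref{L:upper}, for $\cE^*$ and the bidegree $(n-p,n-q)$, gives $\|u_j^*\|^2\le C|t|^{-2\lambda_j}y^{\nu(n-p,n-q)}$. The Serre pairing is bounded by the product of the $L^2$ norms. For $u=\sum c_ku_k$ we get $|c_j|\le C\norm u\|u_j^*\|$, which is the lower bound. If $\pi=\mathrm{id}$, we use the first estimate of Lemma~\ref{L:upper} instead of the second.
\end{proof}

Let $e$ be a local generator of $\det\cH'$, and let $k_D\ge0$ be the order along $D$ of the map $\det\cH'\to\det\cH_0$. Taking determinants in \eqref{E:norm}, we obtain near a general point of $D$
\begin{equation}\label{E:aD}
\log\norm e^2=a_D\log|t|^2+O(\log y),\qquad a_D=k_D+\lambda_1+\dots+\lambda_r .
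\end{equation}
By connectedness, $a_D$ does not depend on the point. If $D$ is not contained in the set of critical values, then $a_D=0$ by Main Theorem~\ref{T2}(i).

\subsection{The curvature current}
We work near an arbitrary point of $S$, with $\zeta$ as in Section~\ref{S:state}.

\begin{lemma}\label{L:moderate}
Locally, $\big|\log\norm e\big|\le C\big(1+\big|\log|\zeta|\big|\big)$.
\end{lemma}

\begin{proof}
Represent a local section of $\cH$ by a \v Cech cocycle on a Stein covering, and lift its components to $\Omega^p_\cX(\cE)$. A partition of unity produces a smooth form on $\cX$ that represents the section on each smooth fiber. The volumes of the smooth fibers over a compact set are bounded \cite{Bar80}. So sections of $\cH$ have locally bounded norm. The same holds for $R^{n-q}f_*\Omega^{n-p}_{\cX/S}(\cE^*)$.

Choose finitely many local generators of these two sheaves, and let $u_I=\phi_Ie$ and $u'_J$ be their $r$-fold wedge products. The Serre pairings $\phi_{IJ}$ of $u_I$ and $u'_J$ are bounded and holomorphic off $\Sigma$, so they extend holomorphically. Off $\Sigma$ the generators span the cohomology of the fibers. Hence neither the $\phi_I$ nor the $\phi_{IJ}$ have a common zero there. By the Nullstellensatz, a power of $\zeta$ lies in both ideals $(\phi_I)$ and $(\phi_{IJ})$. The claim now follows from
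\[
|\phi_I|\,\norm e\le C,\qquad|\phi_{IJ}|\le C\norm e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{T3}(ii)]
By Lemma~\ref{L:moderate}, $\log\norm e$ is locally integrable. Let $t_D$ be local equations of the codimension one components of $\Sigma$, and put
\[
\Psi=\log\norm e^2-\sum a_D\log|t_D|^2,\qquad Y=-\log|\zeta|,\qquad\vartheta_\varepsilon=\vartheta(-\varepsilon Y).
\]
Then $|\Psi|\le C(1+|Y|)$. By \eqref{E:aD}, $\Psi=O(\log Y)$ near each point of $\{\zeta=0\}$ outside a closed subset $Q$ of measure zero in this hypersurface. Off $\Sigma$ we have $\tr R=-\pt\dbar\Psi$. In view of the Poincar\'e-Lelong formula, it remains to show that
\[
\int\Psi\,\pt\dbar(\vartheta_\varepsilon\gamma)\longrightarrow\int\Psi\,\pt\dbar\gamma
\]
for every test form $\gamma$ of bidegree $(m-1,m-1)$.

The term without derivatives of $\vartheta_\varepsilon$ converges to the right-hand side. The other terms are supported on $T_\varepsilon=\{1\le\varepsilon Y\le2\}\cap\operatorname{supp}\gamma$, where $\varepsilon|\Psi|\le C$. Those with one derivative are bounded by $C\int_{T_\varepsilon}|dY|\,dV$. This tends to zero, since $|dY|$ is locally integrable. As $Y$ is pluriharmonic on $T_\varepsilon$, the last term is bounded by
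\[
C\int_{T_\varepsilon}\varepsilon|\Psi|\,d\mu_\varepsilon,\qquad d\mu_\varepsilon=\varepsilon\,\mathbf 1_{\{1\le\varepsilon Y\le2\}}\,|dY|^2\,dV .
\]
By the coarea formula, $\mu_\varepsilon$ is a fixed multiple of an average of the volume measures of hypersurfaces $\{\zeta=c\}$ with $|c|\le e^{-1/\varepsilon}$. The currents $[\zeta=c]$ converge to the divisor of $\zeta$ as $c\to0$. So $\mu_\varepsilon$ converges weakly to a measure with no mass on $Q$. On $T_\varepsilon$ the function $\varepsilon|\Psi|$ is bounded, and it tends to zero uniformly outside any neighborhood of $Q$. Hence the last term tends to zero as well.
\end{proof}

\section{Special cases and examples}\label{S:ex}

\subsection{K\"ahler families and twistor families}
Suppose that $\omega$ is induced by a closed real $(1,1)$-form $\Omega$, and that $v$ is $\Omega$-orthogonal to the fibers. Then $\iota_v\Omega$ vanishes on the fibers, and so does $L_v\Omega=d\iota_v\Omega$. Its two components give $b=0$ and $A\cup\omega=0$. The latter means $A^t=A$. This is the situation of \cite{CS24}.

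For the twistor family $\cX=T\times\mathbb P^1$ of a flat real four-torus $T$, take $\cE$ trivial and let $v$ be the product lift. Then $[v,\ol v]=0$, and $L_v$ annihilates the Riemannian metric of the fibers. This gives $b=0$ and $A^t=-A$. Harmonic forms and $A$ are translation invariant, so $w_s=w_{\ol s}=0$. Formula \eqref{E:main} becomes
\[
R(\pt_s,\pt_{\ol s},\psi,\ol\psi)=-\norm{A\cup\psi}^2+\norm{\ol A\cup\psi}^2 .
\]
This is Griffiths' formula with the opposite sign, in agreement with the well-known isomorphism $f_*K_{\cX/\mathbb P^1}\simeq\cO(-2)$.

\subsection{Locally free direct images}\label{SS:free}
Let $X$ be a flat elliptic curve of area one, $S=\C^2$, $a_1=s^1$ and $a_2=(s^2)^k$. Let $\cE$ be the trivial hermitian bundle of rank three on $X\times S$, with the holomorphic structure
\[
\dbar+M(s)\,d\ol z,\qquad M(s)x=(0,0,a_1x_1+a_2x_2).
\]
Since $M$ is nilpotent, this operator is invertible on each nonzero Fourier mode of $X$. So $f_*\cE$ is the kernel sheaf of $M$. It is free, with the orthogonal frame $(a_2,-a_1,0)$, $(0,0,1)$. The first section has squared norm $|a_1|^2+|a_2|^2$, so the $L^2$ metric degenerates at the origin. Its curvature in the direction $\pt/\pt s^1$ has the eigenvalue
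\[
-\frac{|a_2|^2}{(|a_1|^2+|a_2|^2)^2}.
\]
Integration over $\{|a_1|\le|a_2|\}$ shows that this function is not in $L^{1+1/k}_{\mathrm{loc}}$. In particular, local freeness of $\cH$ cannot replace the constancy of the dimension in a pointwise curvature formula.

\subsection{The logarithmic exponents}\label{SS:opt}
Let $k=\min(p,n-q)$. Take a projective family $\mathcal Z$ of relative dimension $k$ over a disk $S$, whose central fiber is a reduced simple normal crossing divisor with a point on $k+1$ components. For a sufficiently ample line bundle $\cE$, some section $u$ of $K_{\mathcal Z/S}(\cE)$ does not vanish at this point. Integration of $\prod_{j=1}^k|z_j|^{-2}$ shows that $\norm u^2$ is comparable to $y^k$.

Let $T$ be a flat complex torus of dimension $n-k$, and $\beta\ne0$ a constant $(p-k,q)$-form on $T$. On the fibers of $\mathcal Z\times T$, the form $u\wedge\beta$ is harmonic of type $(p,q)$, with squared norm comparable to $y^k$. So the upper exponent $\min(p,n-q)$ is attained. By Serre duality the lower one is attained too. This completes the proof of Main Theorem~\ref{T3}.

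\subsection{A nodal fiber}\label{SS:node}
Consider a family of elliptic curves that acquires a node, given locally by $s=z_0z_1$. Let $\omega_\cX$ be Euclidean near the node, and let $v$ be orthogonal to the fibers. In the fiber coordinate $z=z_1$ we have
\[
v=\pt_s+\frac{\ol s\,z}{|z|^4+|s|^2}\,\pt_z,\qquad|A|=\frac{2|s|\,|z|^4}{(|z|^4+|s|^2)^2}.
\]
A generator $\psi$ of $f_*K_{\cX/S}$ is a unit times $dz/z$ near the node, and $\norm\psi^2$ is comparable to $-\log|s|$. Integration over $|s|\le|z|^2\le2|s|$ gives
\[
\frac{\norm{A\cup\psi}^2}{\norm\psi^2}\ge\frac{c}{|s|^2\,\big|\log|s|\big|}
\]
for some $c>0$, and the right-hand side is not integrable. So the termwise integrability in Main Theorem~\ref{T2}(ii) is false at singular fibers, and \eqref{E:current} reflects a cancellation among the terms of \eqref{E:main}.

\begin{thebibliography}{BPW22}

\bibitem[Bar80]{Bar80} D.~Barlet, \emph{Majoration du volume des fibres g\'en\'eriques et forme g\'eom\'etrique du th\'eor\`eme d'aplatissement}, S\'eminaire Lelong-Skoda 1978/79, Lecture Notes in Math. 822, Springer, 1980, 1--17.

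\bibitem[Ber09]{Ber09} B.~Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009), 531--560.

\bibitem[Ber11]{Ber11} B.~Berndtsson, \emph{Strict and nonstrict positivity of direct image bundles}, Math. Z. \textbf{269} (2011), 1201--1218.

\bibitem[BPW22]{BPW22} B.~Berndtsson, M.~P\u aun, and X.~Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu \textbf{21} (2022), 973--1028.

\bibitem[Bis13]{Bis13} J.-M.~Bismut, \emph{Hypoelliptic Laplacian and Bott-Chern cohomology}, Progr. Math. 305, Birkh\"auser, 2013.

\bibitem[BGS88]{BGS88} J.-M.~Bismut, H.~Gillet, and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles. III}, Comm. Math. Phys. \textbf{115} (1988), 301--351.

\bibitem[CS24]{CS24} Y.-J.~Choi and G.~Schumacher, \emph{Curvature of higher direct images of sheaves of twisted holomorphic forms}, arXiv:2407.04298.

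\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DF83]{DF83} H.~Donnelly and C.~Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. \textbf{118} (1983), 593--618.

\bibitem[EFM21]{EFM21} D.~Eriksson, G.~Freixas i Montplet, and C.~Mourougane, \emph{BCOV invariants of Calabi-Yau manifolds and degenerations of Hodge structures}, Duke Math. J. \textbf{170} (2021), 379--454.

\bibitem[Far95]{Far95} M.~Farber, \emph{Singularities of the analytic torsion}, J. Differential Geom. \textbf{41} (1995), 528--572.

\bibitem[GL87]{GL87} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds. III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

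\bibitem[KS60]{KS60} K.~Kodaira and D.~C.~Spencer, \emph{On deformations of complex analytic structures. III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem[LY14]{LY14} K.~Liu and X.~Yang, \emph{Curvatures of direct image sheaves of vector bundles and applications}, J. Differential Geom. \textbf{98} (2014), 117--145.

\bibitem[MT08]{MT08} C.~Mourougane and S.~Takayama, \emph{Hodge metrics and the curvature of higher direct images}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 905--924.

\bibitem[MT09]{MT09} C.~Mourougane and S.~Takayama, \emph{Extension of twisted Hodge metrics for K\"ahler morphisms}, J. Differential Geom. \textbf{83} (2009), 131--161.

\bibitem[Nau21]{Nau21} P.~Naumann, \emph{Curvature of higher direct images}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021), 171--201.

\bibitem[QZZ26]{QZZ26} C.~Qing, X.~Zhou, and L.~Zhu, \emph{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}, arXiv:2612.01993.

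\bibitem[RRV71]{RRV71} J.-P.~Ramis, G.~Ruget, and J.-L.~Verdier, \emph{Dualit\'e relative en g\'eom\'etrie analytique complexe}, Invent. Math. \textbf{13} (1971), 261--283.

\bibitem[Schm73]{Schm73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sch12]{Sch12} G.~Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56.

\bibitem[Siu86]{Siu86} Y.-T.~Siu, \emph{Curvature of the Weil-Petersson metric in the moduli space of compact K\"ahler-Einstein manifolds of negative first Chern class}, Contributions to several complex variables, Vieweg, 1986, 261--298.

\bibitem[Ste76]{Ste76} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Var22]{Var22} D.~Varolin, \emph{Berndtsson-Lempert-Sz\H{o}ke fields associated to proper holomorphic families of vector bundles}, arXiv:2201.12802.

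\bibitem[Wan16]{Wan16} X.~Wang, \emph{Curvature of higher direct image sheaves and its application on negative-curvature criterion for the Weil-Petersson metric}, arXiv:1607.03265.

\bibitem[Wat26]{Wat26} Y.~Watanabe, \emph{Positivity of higher direct images for pseudo-effective line bundles}, arXiv:2611.40494.

\bibitem[Yos26]{Yos26} K.-I.~Yoshikawa, \emph{On the behavior of analytic torsion for twisted canonical bundles under degenerations}, arXiv:2602.14797.

\end{thebibliography}

\end{document}
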